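\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\pto}{\stackrel{\PP}{\to}}

\title{Optimal and adaptive estimation of extreme risk regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An extreme risk region is a set $\{f\le\beta\}$ of very small probability
$p$, where $f$ is a heavy-tailed density on $\R^d$. Cai, Einmahl and de Haan
(2011) estimated it consistently from $n$ observations when all tail indices
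are equal. We construct a fully data-driven estimator that allows unequal
indices in any dimension and needs neither continuity of $f$ nor a second
order condition. We find the exact range of $p$ for which consistent
estimation is possible: $np\to\infty$ under regular variation, and
$\log(1/p)=O(\log n)$ if the tails are asymptotically Pareto. Under
smoothness of order $s\ge1$ and a second order bound with exponent $\rho$,
the minimax rate of the relative error is shown to be
$n^{-1/(2+1/\rho+(d-1)/s)}+n^{-1/(2+1/\rho)}\log(1/p)$. The estimator attains
this rate without knowledge of $s$ and $\rho$, simultaneously in $p$, apart
from an unavoidable power of $\log\log n$ in the second term.
\end{abstract}

\section{Introduction}

For a standard multivariate Cauchy vector, the least likely outcomes of total
probability $p$ fill the exterior of a ball with radius of order $1/p$. For a
general heavy-tailed density both the size and the shape of this set are
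unknown, and for small $p$ they must be inferred from observations that lie
elsewhere. This paper determines when that can be done, and how accurately.

Let $X$ be a random vector in $\R^d$, $d\ge2$, with law $P$ and density $f$.
The risk region and the relative error of a set $B$ are
\[
Q(p)=\{f\le\beta(p)\},\qquad \Delta_p(B)=\frac{P(B\sd Q(p))}{p},
\]
where $\beta(p)=\inf\{\beta:P(f\le\beta)\ge p\}$. We observe $n$ independent
copies of $X$, and $p=p_n\to0$. Cai, Einmahl and de Haan (2011), henceforth
CEH, work with the following two conditions, for which we keep their labels.
\begin{itemize}
\item[(a)] $f$ is continuous and positive, and for some $V$ that is regularly
varying with index $-\alpha<0$, the ratio $t^df(tz)/V(t)$ has a positive
limit as $t\to\infty$ for each $z\ne0$, uniformly on the unit sphere.
\item[(c)] The $(1-1/t)$-quantile of the Euclidean norm of $X$ is asymptotic
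to a positive multiple of $t^{1/\alpha}$.
\end{itemize}
They also suppose that $k\to\infty$, $k/n\to0$, $\log(np)/\sqrt k\to0$, and
that an estimator with $\sqrt k(\wh\alpha-\alpha)=O_\PP(1)$ is available.
Their theorem says that, for a suitable bandwidth, the relative error of their
estimator tends to zero in probability.

Our model is wider. Operations on vectors are coordinatewise, so that
$t^\gamma z=(t^{\gamma_1}z_1,\dots,t^{\gamma_d}z_d)$. Put
$[u]=u_1\cdots u_d$, $\|z\|=\max_j|z_j|$ and $\Theta=\{z:\|z\|=1\}$. Let
$U_j(t)$ be the $(1-1/t)$-quantile of the absolute value of the $j$th
coordinate of $X$, let $U=(U_1,\dots,U_d)$, and define
\[
q_t(z)=t\,[U(t)]\,f(U(t)z).
\]
\begin{itemize}
\item[(A)] $f$ is bounded away from zero on compact sets, and $U_j$ is
regularly varying with index $\gamma_j>0$, $j=1,\dots,d$. There is a locally
integrable $q:\R^d\setminus\{0\}\to(0,\infty)$ with $\inf_\Theta q>0$ and
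\begin{equation}\label{hom}
q(t^\gamma z)=t^{-\kappa}q(z)\quad(t>0),\qquad
\kappa=1+\gamma_1+\dots+\gamma_d,
\end{equation}
such that, for every compact $D\subset\R^d\setminus\{0\}$,
\[
\lim_{t\to\infty}\int_D|q_t-q|=0,\qquad
\liminf_{t\to\infty}\,\inf_D q_t>0.
\]
\item[(C)] $U(t)/t^\gamma\to\lambda$ for some $\lambda\in(0,\infty)^d$.
\end{itemize}
Under (a), Lemma 1 of CEH shows that the convergence is uniform away from the
origin and that each marginal tail is asymptotically proportional to $V$.
Hence (a) implies (A) with all $\gamma_j=1/\alpha$, and (c) then implies (C).
In (A) the indices may differ, and $f$ and $q$ may be discontinuous and
unbounded.

The closest later work is that of Einmahl, de Haan and Krajina (2013). They
use the normalization $q_t$ and prove consistency with unequal indices, for
$d=2$ and densities that decrease in each coordinate. Beranger, Padoan and
Sisson (2021) give a Bayesian procedure for that setting. Pere, Ilmonen and
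Viitasaari (2024, 2025) prove consistency for elliptical laws, and He and
Einmahl (2017) treat regions defined by half-space depth. For a fixed level
$\beta$, optimal rates are given in Tsybakov (1997) and Rigollet and Vert
(2009). To our knowledge, neither the optimal rate nor the feasible range of
$p$ was known for extreme regions of unrestricted shape.

The univariate theory is much more complete, and we borrow from it. Lower
bounds for tail parameters and high quantiles are due to Hall and Welsh (1984)
and Novak (2014). Carpentier and Kim (2015) showed that adaptive estimation of
the tail index costs a power of $\log\log n$; see also Boucheron and Thomas
(2015). Extrapolation to polynomially small probabilities is studied by
de Valk (2016).

Section 2 describes the estimator and states the results. Section 3 gives
examples, and the proofs are in Section 4.

\section{Main results}

Every $z\ne0$ can be written uniquely as $z=\tau^\gamma w$, with $w\in\Theta$
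and $\tau=\tau(z)=\max_j|z_j|^{1/\gamma_j}$. Let $dw$ be surface measure on
$\Theta$, and let $J(w)=\gamma_j$ on the two faces where $|w_j|=1$. Then
\begin{equation}\label{polar}
dz=J(w)\tau^{\kappa-2}\,d\tau\,dw,\qquad
\nu(dz):=q(z)\,dz=\tau^{-2}J(w)q(w)\,d\tau\,dw .
\end{equation}
As in CEH, we approximate $Q(p)$ by an inflated level set of $q$. Put
\begin{equation}\label{S}
I=\int_\Theta Jq^{1-1/\kappa}\,dw,\qquad \sigma(w)=I\,q(w)^{1/\kappa},\qquad
S=\{\tau^\gamma w:\tau\ge\sigma(w)\}.
\end{equation}
With $\beta_*=I^{-\kappa}$, we have $S=\{q\le\beta_*\}$ and
\begin{equation}\label{mass}
\nu(q\le\beta)=(\beta/\beta_*)^{1/\kappa},\qquad\beta>0.
\end{equation}
Thus $\nu(S)=1$, and $Q(p)$ will turn out to be close to $U(1/p)S$. We
estimate the two factors in turn. Split the sample into three blocks of size
$N=\lfloor n/3\rfloor$, where $n$ is large. Let $\K$ be the set of powers of
two in $[(\log N)^2,N/2]$.

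\medskip\noindent\emph{The size.}
Let $Z_k$ be the vector whose $j$th entry is the $k$th largest absolute value
of the $j$th coordinate in the first block. The following steps are carried
out separately for each coordinate, and $j$ is suppressed. With
$k_1=\lceil N^{1/3}\rceil$ and $k_2=\lceil N^{2/3}\rceil$, define the
extrapolations of Weissman (1978) type
\[
\bar\gamma=\frac{\log(Z_{k_1}/Z_{k_2})}{\log(k_2/k_1)},\quad
\bar U(t)=Z_{k_1}\Bigl(\frac{k_1t}N\Bigr)^{\bar\gamma};\qquad
g_k=\frac{\log(Z_k/Z_{2k})}{\log2},\quad
W_k(t)=Z_k\Bigl(\frac{kt}N\Bigr)^{g_k}.
\]
Put $\eps_k=(6k^{-1}\log\log N)^{1/2}$. Following Lepski (1990) and
Carpentier and Kim (2015), let $\wh k$ be the largest $k\in\K$ such that
$|g_k-g_{k'}|\le7\bar\gamma\eps_{k'}$ for all $k'\le k$ in $\K$. Set
$(\wh\gamma,\wh U)=(g_{\wh k},W_{\wh k})$ if
\begin{equation}\label{guard}
|\log(W_{\wh k}(t)/\bar U(t))|\le1/\log N
\quad\text{for } t=N/k_1\text{ and }t=N/k_2,
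\end{equation}
and $(\wh\gamma,\wh U)=(\bar\gamma,\bar U)$ otherwise. This safeguard is what
allows us to work without a second order condition.

\medskip\noindent\emph{The shape.}
Define $\wh J$ and $\wh\kappa$ from the vector $\wh\gamma$. For $k\in\K$,
write the $i$th observation of the second block as
$Z_k\tau_i^{\wh\gamma}w_i$ with $w_i\in\Theta$, and define a measure on
$\Theta$ by
\[
\mu_k(A)=\frac2k\sum_{i=1}^N\frac{1\{1<\tau_i\le2,\ w_i\in A\}}{\wh J(w_i)}.
\]
Define $\mu_k'$ in the same way from the third block. Cut each face of
$\Theta$ into $2^{l(d-1)}$ congruent cubes. Let $\Pi_{l,m}$ be the orthogonal
projection in $L_2(\Theta)$ onto the functions that are polynomials of degree
at most $m$ on each cube. For a measure $\mu$, put
$\Pi_{l,m}\mu=\sum_ie_i\int e_i\,d\mu$, where $(e_i)$ is an orthonormal basis
of this space. The \emph{candidates} for $q$ on $\Theta$ are
\[
\Pi_{l,m}\mu_k,\qquad k\in\K,\quad 0\le l,m\le\log_2N .
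\]

Threshold and resolution must be chosen together, and the bias caused by a low
threshold need not be smooth. We use the minimum distance method of Yatracos
(1985) and Devroye and Lugosi (2001). There is no sample from $q$ against
which to compare the candidates. However, the method needs only a few
integrals of $q$, and these can be estimated faster than $q$ itself, at a
threshold of their own.

Let $\G$ consist of the signs of all differences of two candidates. For a
signed measure $\mu$ put $|\mu|_\G=\max_{\varphi\in\G}|\int\varphi\,d\mu|$,
identifying a function with the measure of which it is the density. Put
$\zeta_k=k^{-1/2}\log N$. Let $\wt k$ be the largest $k\in\K$ such that
$|\mu'_k-\mu'_{k'}|_\G\le2\zeta_{k'}$ for all $k'\le k$ in $\K$, and let
$\wt q$ be a candidate that minimizes $|\wt q-\mu'_{\wt k}|_\G$. Let $q^\circ$
be the histogram $\Pi_{l,0}\mu_k$, with $k\in\K$ and $l$ maximal subject to
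$k\le N^{1/2}$ and $2^{l(d-1)}\le N^{1/4}$. Put
\[
\wh q=\max(\wt q,\,q^\circ/2).
\]
Define $\wh\sigma$ and $\wh S$ by (\ref{S}), with $(\wh\gamma,\wh q)$ in place
of $(\gamma,q)$. Our estimator is
\[
\wh Q(p)=\wh U(1/p)\,\wh S .
\]

\begin{theorem}\label{t1}
Assume {\rm(A)}.
\begin{itemize}
\item[\rm(i)] Let $p\to0$. If $\wh u$ is a positive random vector with
$\wh u/U(1/p)\pto(1,\dots,1)$, then $\Delta_p(\wh u\wh S)\pto0$. When
$np\to\infty$, one can take $\wh u=Z_{\lceil Np\rceil}$.
\item[\rm(ii)] If {\rm(C)} also holds, then for every $M>0$ and every sequence
$\bar p_n\to0$,
\[
\sup_{n^{-M}\le p\le\bar p_n}\Delta_p(\wh Q(p))\pto0 .
\]
\end{itemize}
\end{theorem}

Neither range of $p$ can be enlarged, even within the model of CEH.

\begin{theorem}\label{t2}
Let $p\to0$, and let $\wt Q_n$ be any sequence of estimators.
\begin{itemize}
\item[\rm(i)] If $\liminf np<\infty$, there is a spherically symmetric density
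satisfying {\rm(a)} under which $\Delta_p(\wt Q_n)$ does not tend to zero in
probability.
\item[\rm(ii)] If $\limsup\log(1/p)/\log n=\infty$, there is such a density
satisfying both {\rm(a)} and {\rm(c)}.
\end{itemize}
\end{theorem}

Rates require a quantitative version of (A) and (C). For $s\ge1$, $\rho>0$
and $L>1$, let $\F=\F(s,\rho,L)$ be the class of densities $f$ for which there
are $\gamma\in[1/L,L]^d$ and a function $q_0$, homogeneous as in (\ref{hom}),
with the following properties.
\begin{itemize}
\item[(F1)] On $\{1/2\le\|z\|\le2\}$ we have $q_0\ge1/L$, the partial
derivatives of $q_0$ of orders $0,\dots,\lceil s\rceil-1$ are bounded by $L$,
and those of the highest order are H\"older continuous with exponent
$s-\lceil s\rceil+1$ and constant $L$.
\item[(F2)] $|f(z)/q_0(z)-1|\le L\tau(z)^{-\rho}$ for $\|z\|\ge1$, and
$f(z)\ge L^{-1}(1\vee\tau(z))^{-\kappa}$ for all $z$.
\end{itemize}
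Write
\[
a=\frac1{2+1/\rho+(d-1)/s},\qquad b=\frac1{2+1/\rho},\qquad
\delta_n=\delta_n(\rho)=\Bigl(\frac{\log\log n}n\Bigr)^{b},
\]
and note that $a<b$.

\begin{theorem}\label{t3}
Uniformly in $f\in\F(s,\rho,L)$,
\[
\sup_{\exp(-1/\delta_n)\le p\le n^{-a/\rho}}\
\frac{\Delta_p(\wh Q(p))}{n^{-a}+\delta_n\log(1/p)}=O_\PP(1).
\]
For the estimator $W_k(1/p)\wh S$ with $k=\lceil N^{2b}\rceil$, which uses
$\rho$, the same holds with $\delta_n$ replaced by $n^{-b}$ in both places.
\end{theorem}

\begin{theorem}\label{t4}
Let $s\ge1$ and $0<\rho_1<\rho_2$, and let $L$ be large enough, depending on
$d,s,\rho_1,\rho_2$. There is $c>0$ such that the following holds for all
large $n$ and every estimator $\wt Q_n$.
\begin{itemize}
\item[\rm(i)] If $\rho\in[\rho_1,\rho_2]$ and $p\le n^{-a/\rho}$, then for
some $f\in\F(s,\rho,L)$,
\[
\PP\bigl(\Delta_p(\wt Q_n)\ge c\min\{1,\ n^{-a}+n^{-b}\log(1/p)\}\bigr)\ge1/8 .
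\]
\item[\rm(ii)] If $\exp(-1/\delta_n(\rho_1))\le p\le1/n$, then for some
$\rho\in[\rho_1,\rho_2]$ and some $f\in\F(s,\rho,L)$,
\[
\PP\bigl(\Delta_p(\wt Q_n)\ge c\,\delta_n(\rho)\log(1/p)\bigr)\ge1/2 .
\]
\end{itemize}
In both parts $f$ can be chosen to satisfy {\rm(a)} and {\rm(c)}.
\end{theorem}

\begin{remark}
Theorem \ref{t1} covers every situation covered by the theorem of CEH. Under
their hypotheses, $(1/\wh\alpha-1/\alpha)\log(k/(Np))\pto0$, so
$\wh u=Z_k(k/(Np))^{1/\wh\alpha}$ satisfies the condition in part (i). Their
second conclusion, that the probability of the estimated region divided by $p$
tends to 1, also follows, because $P(Q(p))/p\to1$ by Lemma \ref{l3}. Part
(ii) needs no assumption on an estimator of the index. It is also uniform in
$p$, so $p$ may depend on the data, as it does when extreme observations are
ranked by means of the nested regions $\wh Q(p)$.
\end{remark}

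\begin{remark}
By Theorems \ref{t3} and \ref{t4}, for $p\le n^{-a/\rho}$ uniformly consistent
estimation over $\F$ is possible if and only if $\log(1/p)=o(n^b)$, and the
minimax rate is then $n^{-a}+n^{-b}\log(1/p)$. The first term is the cost of
the shape and the second is the cost of extrapolation. If $p$ is of order
$1/n$, or of any smaller polynomial order, the first term dominates, and
$\wh Q(p)$ attains the minimax rate for all $s$ and $\rho$ with no logarithmic
loss. The lower bounds use equal tail indices, so unequal indices do not
affect the rate.
\end{remark}

\begin{remark}
Like (a), condition (A) excludes light tails and discrete spectral measures.
We do not determine the rate for $s<1$. The sample splitting and the
numerical constants were chosen to suit the proofs, and we make no claim about
performance in small samples.
\end{remark}

\section{Examples}

In the first three examples $p$ is of order $1/n$ and $\eta>0$ is arbitrary.
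The function $q_0$ is infinitely differentiable in each of them, so Theorem
\ref{t3} applies for every $s$.
\begin{itemize}
\item The centered $d$-variate $t$-density with $\alpha$ degrees of freedom
has $\gamma_j=1/\alpha$ and $\rho=2/\alpha$. The relative error is
$O_\PP(n^{-2/(4+\alpha)+\eta})$ in every dimension.
\item The elliptical and clover densities simulated in CEH have $\alpha=3$ and
a relative remainder of order $\|z\|^{-6}$. Thus $\rho=2$, and the error is
$O_\PP(n^{-2/5+\eta})$.
\item The density proportional to $(1+x^2+y^4)^{-2}$ violates (a). It has
$\gamma=(2/5,1/5)$ and $\rho=4/5$, and the error is $O_\PP(n^{-4/13+\eta})$.
\item Suppose that (A) holds and $U(t)\sim\lambda t^\gamma\log t$, so that (C)
fails. CEH observed good results in a simulation with a tail of this kind,
which their theorem does not cover. Here
$\bar\gamma-\gamma=O_\PP(1/\log n)$, and by (\ref{guard}) the same is true of
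$\wh\gamma$. If $\log(np)=o(\log n)$, Theorem \ref{t1}(i) therefore applies to
$\wh u=Z_k(k/(Np))^{\wh\gamma}$ with $k=\lceil\log N\rceil$.
\end{itemize}

\section{Proofs}

The letters $c$ and $C$ denote positive constants that may change from line to
line, and ``w.h.p.'' means with probability tending to one. In statements
made ``on $\F$,'' all constants and all convergences are uniform in $f\in\F$.
The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are those of $L_1(\Theta)$ and
$L_2(\Theta)$.

We first record some consequences of $f\in\F$. Integrating (F2) gives
$P(|z_j|>x^{\gamma_j})=A_jx^{-1}(1+O(x^{-\rho}))$ for $x\ge1$, where
$A_j=\int_{|z_j|>1}q_0\in[c,C]$. With $\lambda_j=A_j^{\gamma_j}$ it follows
that
\begin{equation}\label{U0}
U(t)=U_0(t)(1+O(t^{-\rho}))\quad(t\ge C),\qquad U_0(t):=\lambda t^\gamma .
\end{equation}
Hence (A) and (C) hold with $q(z)=[\lambda]q_0(\lambda z)$. By homogeneity,
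$q$ obeys bounds as in (F1) on each shell $\{c\le\|z\|\le C\}$. In particular
it is Lipschitz there, and $q\asymp\tau^{-\kappa}$ everywhere. \emph{In
statements on $\F$ we use $U_0$ in place of $U$ in the definitions of $q_t$
and of the quantities $\nu_t$, $Q_t$ and $r$ below.} Then (F2) gives, for each
fixed $\eta>0$ and $t\ge C$,
\begin{equation}\label{second}
q_t\ge c\min(t^\kappa,\tau^{-\kappa})\ \text{ on }\R^d,\qquad
|q_t/q-1|\le Ct^{-\rho}\ \text{ on }\{\|z\|\ge\eta\},
\end{equation}
where $C$ depends on $\eta$.

\begin{lemma}\label{l1}
Under {\rm(A)}, $\wh\gamma\pto\gamma$, and $\|\log(Z_k/U(N/k))\|\pto0$
whenever $k\to\infty$ and $k/N\to0$. If {\rm(C)} also holds, then
$\sup_{t_n\le t\le n^M}\|\log(\wh U(t)/U(t))\|\pto0$ for all $M$ and all
$t_n\to\infty$. On $\F$, w.h.p.,
\begin{gather}
\|\log(Z_k/U_0(N/k))\|\le C\{\eps_k+(k/N)^\rho\}
\quad\text{for all }k\in\K,\ k\le N/\log N,\label{Zk}\\
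\|\wh\gamma-\gamma\|\le C\delta_n,\qquad
\|\log(\wh U(t)/U_0(t))\|\le C\delta_n\log(nt)\quad\text{for all }t\ge1.
\label{Uhat}
\end{gather}
\end{lemma}

\begin{proof}
Fix a coordinate. Then $Z_k=U(1/\xi_k)$, where $\xi_k$ is the $k$th smallest
of $N$ independent uniform variables. Chernoff's bound for the binomial
distribution gives, for $0<\eps\le1$,
\begin{equation}\label{ch}
\PP(|\log(N\xi_k/k)|>\eps)\le e^{-k(e^{-\eps}-1+\eps)}+e^{-k(e^\eps-1-\eps)}
\le2e^{-k\eps^2/3}.
\end{equation}
Together with regular variation, this proves the statement on $Z_k$. Since
$\bar U(N/k_i)=Z_{k_i}$, the rule (\ref{guard}) yields
$\log\wh U(N/k_i)=\log U(N/k_i)+o_\PP(1)$ for $i=1,2$. Now $\log\wh U(t)$ is
affine in $\log t$ with slope $\wh\gamma$, and
$\log(k_2/k_1)\sim\frac13\log N$. As $\log U(t)/\log t\to\gamma$, we obtain
$\wh\gamma\pto\gamma$. Under (C), $\log(\wh U(t)/(\lambda t^\gamma))$ is
affine in $\log t$ and is $o_\PP(1)$ at both points $N/k_i$. It is therefore
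$o_\PP(1)$ uniformly on $1\le t\le n^M$, which proves the second statement.

Let $f\in\F$. By (\ref{ch}), the inequality $|\log(N\xi_k/k)|\le\eps_k$ fails
with probability at most $2(\log N)^{-2}$. So w.h.p.\ it holds for all
$k\in\K\cup\{k_1,k_2\}$, and we work on this event. For those $k$ that are at
most $N/\log N$, (\ref{U0}) gives
\[
|\log(Z_k/U_0(N/k))|\le\gamma\eps_k+C(k/N)^\rho .
\]
This proves (\ref{Zk}). It also shows that $\bar\gamma-\gamma$ and
$\log(\bar U/U_0)(N/k_i)$ are $O(N^{-c})$.

Let $k_*$ be the largest element of $\K$ not exceeding
$\theta N^{2b}(\log\log N)^{1-2b}$, for a constant $\theta>0$. Then
$\eps_{k_*}\asymp\delta_n$, and $(k/N)^\rho\le\theta^{\rho+1/2}\eps_k$ for
$k\le k_*$. Since $(1+2^{-1/2})/\log2<2.5$, a small $\theta$ gives
$|g_k-\gamma|\le3\gamma\eps_k$ for all $k\le k_*$ in $\K$. As
$6\gamma\le7\bar\gamma$, it follows that $\wh k\ge k_*$, and hence
$|g_{\wh k}-\gamma|\le(7\bar\gamma+3\gamma)\eps_{k_*}\le C\delta_n$. Moreover,
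by telescoping,
\[
\Bigl|\log\frac{W_{\wh k}(N/k_*)}{Z_{k_*}}\Bigr|
=(\log2)\Bigl|\sum_{k\in\K,\ k_*\le k<\wh k}(g_{\wh k}-g_k)\Bigr|
\le7\bar\gamma\sum_{k\in\K,\ k\ge k_*}\eps_k\le C\delta_n .
\]
So $\log(W_{\wh k}/U_0)$ is affine in $\log t$, has slope $O(\delta_n)$, and
is $O(\delta_n)$ at $t=N/k_*$. It is thus $O(\delta_n\log(nt))$ for $t\ge1$.
In particular (\ref{guard}) holds for large $n$, and (\ref{Uhat}) follows.
\end{proof}

The next lemma takes the place of continuity of $q$.

\begin{lemma}\label{l2}
Let $r_n\to(1,\dots,1)$ and $\gamma^{(n)}\to\gamma$, and let $H_n\to H$ in
$L_1(D)$ for every compact $D\subset\R^d\setminus\{0\}$. Then
$H_n(r_n\tau^{\gamma^{(n)}}w)\to H(\tau^\gamma w)$ in
$L_1([\tau_1,\tau_2]\times\Theta)$ for all $0<\tau_1<\tau_2<\infty$.
\end{lemma}

\begin{proof}
For large $n$, the maps $(\tau,w)\mapsto r_n\tau^{\gamma^{(n)}}w$ send
$[\tau_1,\tau_2]\times\Theta$ injectively into one compact set $D$, and by
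(\ref{polar}) their Jacobians are bounded below. Composition with these maps,
and with their limit, is therefore uniformly bounded from $L_1(D)$ to
$L_1([\tau_1,\tau_2]\times\Theta)$. By density it suffices to treat a
continuous $H_n=H$, and then the convergence is uniform.
\end{proof}

Let $\nu_t$ be the measure with density $q_t$, and put $Q_t=Q(1/t)/U(t)$. Then
$Q_t=\{q_t\le\beta_t\}$, where
$\beta_t=\inf\{\beta:\nu_t(q_t\le\beta)\ge1\}$. For $t=1/p$,
\begin{equation}\label{loss}
\Delta_p(\wh u\wh S)=\nu_t(r\wh S\sd Q_t),\qquad r=\wh u/U(t).
\end{equation}

\begin{lemma}\label{l3}
Under {\rm(A)}, $\nu_t(Q_t\sd S)\to0$ as $t\to\infty$. On $\F$,
$\nu_t(Q_t\sd S)\le Ct^{-\rho}$ for $t\ge C$.
\end{lemma}

\begin{proof}
By regular variation of the marginal tails,
$\limsup_t\nu_t(\|z\|>x)\le\sum_jx^{-1/\gamma_j}$. With (A) and (\ref{polar})
this gives
\begin{equation}\label{tv}
\int_{\|z\|\ge\eta}|q_t-q|\to0\qquad\text{for every }\eta>0 .
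\end{equation}

As in Lemma 2 of CEH, we show that for each $\beta$ the set $\{q_t\le\beta\}$
stays away from the origin. Choose $u_0$ and $c_0>0$ such that $q_u\ge c_0$ on
$\Theta$ for $u\ge u_0$. Choose $\theta\in(0,1)$ with $c_0/\theta>\beta$, and
$0<\eta<\min_j\theta^{\gamma_j}$. Let $t$ be large, $\|z\|<\eta$ and
$x=U(t)z$. Then $\|x/U(\theta t)\|<1$. Since $f>0$, $U$ is continuous. So if
$\|x/U(u_0)\|\ge1$, then $x/U(u)\in\Theta$ for some $u\in[u_0,\theta t]$, and
\[
q_t(z)=\frac{t[U(t)]}{u[U(u)]}\,q_u(x/U(u))\ge c_0/\theta>\beta .
\]
Otherwise $x$ lies in a fixed compact set, and $q_t(z)\ge ct[U(t)]>\beta$.

The set $\{q=\beta\}$ is Lebesgue null by (\ref{hom}). Hence (\ref{tv})
implies $\nu_t(\{q_t\le\beta\}\sd\{q\le\beta\})\to0$, and by (\ref{mass}),
$\nu_t(q_t\le\beta)\to(\beta/\beta_*)^{1/\kappa}$ for every $\beta>0$. This
limit is continuous and strictly increasing. Therefore $\beta_t\to\beta_*$ and
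$\nu_t(Q_t\sd\{q_t\le\beta_*\})\to0$, which proves the first claim.

On $\F$, the first part of (\ref{second}) keeps $\{q_t\le2\beta_*\}$ away from
the origin. By the second part, for $\beta\le2\beta_*$,
\[
\{q\le\beta(1-Ct^{-\rho})\}\subset\{q_t\le\beta\}\subset
\{q\le\beta(1+Ct^{-\rho})\},
\]
and $\nu_t(q_t\le\beta)=(\beta/\beta_*)^{1/\kappa}(1+O(t^{-\rho}))$. Thus
$\beta_t=\beta_*(1+O(t^{-\rho}))$ and
$Q_t\sd S\subset\{|q/\beta_*-1|\le Ct^{-\rho}\}$. Now use (\ref{second}) and
(\ref{mass}).
\end{proof}

The following proposition is deterministic. In it $\wh S$ is built from an
arbitrary positive vector $\wh\gamma$ and an arbitrary integrable $\wh q$.

\begin{prop}\label{p1}
Fix $c_0,C_0>0$. Suppose that $\wh q\ge c_0$, $\|\log r\|\le C_0$ and
$\|\wh\gamma-\gamma\|\le\frac12\min_j\gamma_j$, and put
\[
E=\|\log r\|+\|\wh\gamma-\gamma\|+\|\wh q-q\|_1 .
\]
Under {\rm(A)}, $\nu_t(r\wh S\sd Q_t)\to0$ as $t\to\infty$ and $E\to0$. On
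$\F$, $\nu_t(r\wh S\sd Q_t)\le C(E+t^{-\rho})$ for $t\ge C$, where $C$ also
depends on $c_0$ and $C_0$.
\end{prop}

\begin{proof}
By Lemma \ref{l3} we may replace $Q_t$ by $S$. We use the coordinates
$\Phi(\tau,w)=r\tau^{\wh\gamma}w$, in which $r\wh S$ is the set
$\{\tau\ge\wh\sigma(w)\}$. Both $\wh\sigma$ and $\sigma$ are bounded below. So
there is a constant $\tau_1>0$ such that $\Phi(\tau,w)\notin r\wh S\cup S$ for
$\tau<\tau_1$.

Consider a sequence along which $t\to\infty$ and $E\to0$. The functions
$\wh q^{\,1-1/\wh\kappa}\le1+\wh q$ are uniformly integrable, so
$\wh\sigma\to\sigma$ in measure. Fix $\tau_2>\tau_1$. On
$[\tau_1,\tau_2]\times\Theta$, the indicator of $\{\tau\ge\wh\sigma(w)\}$ then
converges in $L_1$ to that of $\{\tau\ge\sigma(w)\}$. By Lemma \ref{l2}, so
does $1_S\circ\Phi$. By the same lemma $q_t\circ\Phi$ converges in $L_1$, and
hence is uniformly integrable. The Jacobian of $\Phi$ is bounded on this set.
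It follows that the part of $r\wh S\sd S$ with $\tau\le\tau_2$ has
$\nu_t$-measure tending to zero. By (\ref{tv}), the upper limit of the measure
of the remaining part is arbitrarily small for large $\tau_2$. This proves the
first claim.

On $\F$, (\ref{second}) gives $\nu_t(r\wh S\sd S)\le C\nu(r\wh S\sd S)\le C$,
so we may assume that $E$ is small. Now $\sigma$ is bounded. We can therefore
choose the constants $\tau_1,\tau_2$ so that, in addition,
$\tau_1<\sigma<\tau_2$ and $\Phi(\tau,w)\in S$ for $\tau>\tau_2$. For
$\tau_1\le\tau\le\tau_2$, the Lipschitz property of $q$ gives
\[
q(\Phi(\tau,w))=q(\tau^\gamma w)(1+O(E))
=\beta_*(\sigma(w)/\tau)^\kappa(1+O(E)).
\]
Thus, for each $w$, the set $\{\tau:\Phi(\tau,w)\in r\wh S\sd S\}$ has length
at most $|\wh\sigma(w)-\sigma(w)|+CE$. In our coordinates $\nu$ has density
$[r]\wh J(w)\tau^{\wh\kappa-2}q(\Phi(\tau,w))$. For $\tau\ge\tau_1$ this is at
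most $C\tau^{\wh\kappa-2-\kappa\min_j(\wh\gamma_j/\gamma_j)}\le C$, because
the exponent is close to $-2$. Hence
$\nu(r\wh S\sd S)\le C(\|\wh\sigma-\sigma\|_1+E)$. Finally, since
$\wh q\ge c_0$ and $c\le q\le C$ on $\Theta$,
\[
|\wh q^{\,x}-q^y|\le|\wh q^{\,x}-q^x|+|q^x-q^y|\le C|\wh q-q|+C|x-y|,
\qquad x,y\in[0,1].
\]
Applied to both powers in (\ref{S}), this gives
$\|\wh\sigma-\sigma\|_1\le CE$.
\end{proof}

\begin{prop}\label{p2}
Under {\rm(A)}, $\|\wh q-q\|_1\pto0$, and w.h.p.\ $\wh q\ge c$ on $\Theta$. On
$\F$ the lower bound holds uniformly, and $\|\wh q-q\|_1=O_\PP(n^{-a})$.
\end{prop}

\begin{proof}
By Lemma \ref{l1} we may work on the event that
$\|\wh\gamma-\gamma\|\le\frac12\min_j\gamma_j$.

\emph{Step 1: the mean.} Condition on the first block, and put $t=N/k$ and
$r=Z_k/U(t)$. By (\ref{polar}), applied with $\wh\gamma$, the mean of $\mu_k$
and of $\mu_k'$ has density
\[
\bar q_k(w)=2[r]\int_1^2q_t(r\tau^{\wh\gamma}w)\,\tau^{\wh\kappa-2}\,d\tau .
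\]
By (\ref{hom}), $q(w)=2\int_1^2q(\tau^\gamma w)\tau^{\kappa-2}d\tau$. For each
deterministic sequence with $k\to\infty$ and $k/N\to0$, condition (A) and
Lemmas \ref{l1} and \ref{l2} therefore give
\begin{equation}\label{m1}
\|\bar q_k-q\|_1\pto0,\qquad \inf_\Theta\bar q_k\ge c\quad\text{w.h.p.}
\end{equation}
On $\F$, (\ref{second})--(\ref{Uhat}) and the Lipschitz property give, w.h.p.,
\begin{equation}\label{m2}
\sup_\Theta|\bar q_k-q|\le C\{\eps_k+(k/N)^\rho+\delta_n\}
\quad\text{for all }k\in\K,\ k\le N/\log N .
\end{equation}

\emph{Step 2: a good candidate.} For fixed $m$, scaling shows that
$\sum_ie_i^2\le C2^{l(d-1)}$. Each observation contributes mass at most $C/k$
to $\mu_k$. Hence, conditionally on the first block,
\begin{equation}\label{var}
\mathbb E\|\Pi_{l,m}\mu_k-\Pi_{l,m}\bar q_k\|_2^2
\le\frac Ck\int\sum_ie_i^2\,\bar q_k\,dw
\le\frac{C2^{l(d-1)}}k\|\bar q_k\|_1 .
\end{equation}
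The operator $\Pi_{l,0}$ is a contraction in $L_1$, and $\Pi_{l,0}q\to q$ in
$L_1$ as $l\to\infty$. So (\ref{m1}) and (\ref{var}) imply
$\|q^\circ-q\|_1\pto0$.

On $\F$, take $m=\lceil s\rceil-1$, $2^l\asymp N^{a/s}$ and
$k\asymp N^{1-a/\rho}$. This defines a candidate for large $n$, and
$2^{l(d-1)}/k\asymp N^{-2a}$. Taylor's formula gives
$\|\Pi_{l,m}q-q\|_2\le C2^{-ls}\le CN^{-a}$. By (\ref{m2}), w.h.p.,
$\|\Pi_{l,m}(\bar q_k-q)\|_2\le CN^{-a}$. With (\ref{var}) we obtain
$\|\Pi_{l,m}\mu_k-q\|_1=O_\PP(n^{-a})$.

\emph{Step 3: selection.} Suppose that for some $k_0\in\K$,
\begin{equation}\label{k0}
\|\bar q_k-q\|_1\le\zeta_k/2\qquad\text{for all }k\le k_0\text{ in }\K .
\end{equation}
Condition on the first two blocks. This fixes $\G$, which has $O((\log N)^6)$
elements. For $\varphi\in\G$ and $k\le k_0$, $\int\varphi\,d\mu_k'$ is a sum
of independent terms bounded by $C/k$, with total variance at most
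$C\|\bar q_k\|_1/k\le C/k$. Since $\zeta_k\le1$, Bernstein's inequality shows
that it differs from its mean by more than $\zeta_k/2$ with probability at
most $2\exp(-c(\log N)^2)$. So, outside an event of vanishing probability,
$|\mu'_k-q|_\G\le\zeta_k$ for all $k\le k_0$ in $\K$. Then $\wt k\ge k_0$, and
hence $|\mu'_{\wt k}-q|_\G\le3\zeta_{k_0}$. For any candidate $q'$, the
definitions of $\G$ and $\wt q$ give
\[
\|\wt q-q'\|_1=|\wt q-q'|_\G\le2|q'-\mu'_{\wt k}|_\G
\le2\|q'-q\|_1+6\zeta_{k_0}.
\]
Therefore
\begin{equation}\label{or}
\|\wt q-q\|_1\le3\min_{q'}\|q'-q\|_1+6\zeta_{k_0}.
\end{equation}

Under (A), fix $\eta\in(0,1/2)$, and let $k_0$ be the largest $k\in\K$ with
$\zeta_k\ge\eta$. Then $\zeta_{k_0}\le2\eta$. The number of $k\le k_0$ in $\K$
is bounded, and each is of order $(\log N)^2$. So (\ref{k0}) holds w.h.p.\ by
(\ref{m1}). As $\eta$ is arbitrary, (\ref{or}) and Step 2 give
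$\|\wt q-q\|_1\pto0$.

On $\F$, let $k_0$ be the largest $k\in\K$ with $k\le N^{2b}$. For $k\le k_0$
the bound in (\ref{m2}) is at most $C(k^{-1}\log\log N)^{1/2}$, so (\ref{k0})
holds w.h.p. Since $\zeta_{k_0}\asymp n^{-b}\log n=o(n^{-a})$, we obtain
$\|\wt q-q\|_1=O_\PP(n^{-a})$.

\emph{Step 4: positivity.} Let $k$ and $l$ be the indices of $q^\circ$. On
each of its $O(N^{1/4})$ cubes, $q^\circ$ is conditionally a multiple of a
binomial variable. By (\ref{m1}), or by (\ref{m2}) on $\F$, w.h.p.\ these
variables all have mean at least $cN^{1/4}$. Chernoff's bound shows that,
w.h.p.,
\[
\tfrac12\Pi_{l,0}\bar q_k\le q^\circ\le\tfrac32\Pi_{l,0}\bar q_k
\quad\text{on }\Theta .
\]
Thus $\wh q\ge q^\circ/2\ge c$. Also
$|\wh q-q|\le|\wt q-q|+(q^\circ/2-q)_+$. The last term is at most
$|q^\circ-q|$, which settles the case of (A). On $\F$ it vanishes w.h.p.,
since (\ref{m2}) and the Lipschitz property give
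$\Pi_{l,0}\bar q_k\le\frac43q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Combine (\ref{loss}) with Lemma \ref{l1} and Propositions \ref{p1} and
\ref{p2}. For (ii), note that $\wh\gamma$ and $\wh q$ do not depend on $p$, so
that $E\pto0$ uniformly in $1/\bar p_n\le t\le n^M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
For $t=1/p$ in the stated range, $t^{-\rho}\le n^{-a}$,
$\log(nt)\le C\log t$ and $\delta_n\log t\le1$. By (\ref{Uhat}), w.h.p.\
$\|\log r\|\le C\delta_n\log t\le C$ for all these $t$, and
$\|\wh\gamma-\gamma\|\le C\delta_n=o(n^{-a})$. The first claim now follows
from (\ref{loss}) and Propositions \ref{p1} and \ref{p2}.

For $k=\lceil N^{2b}\rceil$, (\ref{ch}) and (\ref{U0}) show that
$\log(W_k/U_0)$ is $O_\PP(n^{-b})$ at $N/k$ and at $N/(2k)$. It is affine in
$\log t$, so
$\sup_{t\ge1}\|\log(W_k(t)/U_0(t))\|/\log(nt)=O_\PP(n^{-b})$. The second claim
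follows in the same way.
\end{proof}

We turn to the lower bounds. From now on $R$ is the Euclidean norm of $z$, and
\[
f_0(z)=v_0(1\vee R)^{-d-1},
\]
where $v_0$ is the normalizing constant. Its law satisfies $P_0(R>x)=v/x$ for
$x\ge1$, with a constant $v\in(0,1)$.

\begin{proof}[Proof of Theorem \ref{t2}]
Restrict $n$ to a subsequence along which $np\le B<\infty$ in case (i), and
$\log(1/p)/\log n\to\infty$ in case (ii). Starting from $f_1=f_0$, we
construct densities $f_{m+1}\propto f_mh_m$ and sample sizes
$n_1<n_2<\cdots$. Each $h_m$ will be a continuous, positive, nonincreasing
function of $R$ that equals 1 for $R\le T_m$, where $T_m\uparrow\infty$. The
law $P_m$ of $f_m$ will satisfy $P_m(R>x)=v_mx^{-\alpha_m}$ for large $x$,
with $\alpha_m=1$ in case (i) and $1\le\alpha_m\le2$ in case (ii). In
particular $f_m$ satisfies (a) and (c). We may assume that $\wt Q_n$ is
consistent under $f_m$, since otherwise the proof is complete.

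Given $f_m$, let $Q^{(m)}=\{R\ge(v_m/p)^{1/\alpha_m}\}$ be its risk region for
large $n$. In case (i) put
\[
T_m=e^{-m^2}v_mn/B,\qquad h_m=\max\{(1\vee R/T_m)^{-1/m},\,e^{-m}\},\qquad
B_m=Be^{m^2}.
\]
In case (ii) put
\[
T_m=n^2,\qquad h_m=(1\vee R/T_m)^{-\theta_m},\qquad
\theta_m=2^{-m}/\log T_m,\qquad B_m=1 .
\]
In both cases, for all large $n$,
\begin{equation}\label{hump}
h_m\le e^{-m}\text{ on }Q^{(m)},\qquad
\pi_m:=P_m(R>T_m)\le B_m/n\le1/2 .
\end{equation}
In case (i) the first inequality holds because $v_m/p\ge T_me^{m^2}$. In case
(ii) it holds because $\theta_m\log(1/p)\to\infty$. Choose $n=n_m$ so large
that (\ref{hump}) holds, that $T_m\ge e^{m^2}T_{m-1}$ (with $T_0=1$), and that
the event
\[
A_m=\{P_m(\wt Q_n\sd Q^{(m)})>p/m\}
\]
has $P_m^n$-probability at most $e^{-2B_m}/m$. This is possible because $B_m$
does not depend on $n$.

Let $f\propto f_0\prod_mh_m$, with law $P$. The product is locally finite, so
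$f$ is continuous and positive. In case (i), $\log\prod_mh_m$ is piecewise
linear in $\log R$, with slope tending to zero. The product is thus slowly
varying, and (a) holds with $\alpha=1$. In case (ii), as $R\to\infty$,
\[
\log\prod_mh_m+\Bigl(\sum_m\theta_m\Bigr)\log R
=\sum_m\theta_m\log(R\wedge T_m)\to\sum_m2^{-m}=1,
\]
so (a) and (c) hold with $\alpha=1+\sum_m\theta_m$.

All $h_i$ with $i\ge m$ are at most 1 and equal 1 on $\{R\le T_m\}$. Hence
$f\le f_mh_m/(1-\pi_m)$. For $n=n_m$ this gives
\[
P^n(A_m)\le(1-\pi_m)^{-n}P_m^n(A_m)\le e^{2B_m}P_m^n(A_m)\le1/m .
\]
Outside $A_m$, the same inequality and (\ref{hump}) give
$P(\wt Q_n)\le2(e^{-m}+1/m)p$. Since $P(Q(p))=p$, we conclude that
$\Delta_p(\wt Q_n)\pto1$ along $(n_m)$ under $f$.
\end{proof}

For Theorem \ref{t4} we use the following standard facts; see Tsybakov (2009),
Chapter 2. The Kullback--Leibler, $\chi^2$ and total variation distances
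satisfy $\mathrm{KL}(P^n,P'^n)\le n\chi^2(P,P')$ and
$\mathrm{TV}\le(\mathrm{KL}/2)^{1/2}$. Assouad's lemma concerns laws indexed
by $\omega\in\{-1,1\}^M$. If neighboring laws are within total variation
$1/2$, then any estimator of $\omega$ has expected Hamming error at least
$M/4$ for some $\omega$. Fano's inequality says that for laws
$\PP_0,\dots,\PP_M$ and disjoint events $A_1,\dots,A_M$,
\[
\min_{i\ge1}\PP_i(A_i)\le\{\max_i\mathrm{KL}(\PP_i,\PP_0)+\log2\}/\log M .
\]
The next lemma changes the index beyond a high threshold, as in Hall and Welsh
(1984) and Novak (2014).

\begin{lemma}\label{l4}
Let $\rho\in[\rho_1,\rho_2]$, $T\to\infty$, $T\le n^{1/(2\rho_1+1)}$,
$0<\delta\le T^{-\rho}$ and $p\le1/n$. Let
$f_{T,\delta}\propto f_0\cdot(1\vee R/T)^{-\delta}$, with law $P_{T,\delta}$.
For large $L$ and $n$, this density belongs to $\F(s,\rho,L)$, satisfies
{\rm(a)} and {\rm(c)}, and has $\chi^2(P_{T,\delta},P_0)\le C\delta^2/T$. Its
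risk region is $\{R\ge x_\delta\}$, where $x_\delta>T$ and, with $x_0=v/p$,
\[
\log(x_0/x_\delta)\asymp\delta\log(1/p).
\]
\end{lemma}

\begin{proof}
Put $h=(1\vee R/T)^{-\delta}$. The normalizing constant is
$\bar h=\int h\,dP_0=1-v\delta/((1+\delta)T)$. Conditions (a) and (c) hold
with $\alpha=1+\delta$. Take $\gamma_j=1/(1+\delta)$ and
$q_0=v_0T^\delta R^{-d-1-\delta}/\bar h$. As $T^\delta\to1$, (F1) and the
lower bound in (F2) hold for large $L$. For $R\ge T$ we have
$f_{T,\delta}=q_0$. For $1\le R\le T$ we have $\tau=\|z\|^{1+\delta}\le2R$ and
\[
|f_{T,\delta}/q_0-1|\le\delta\log(T/R)\le\delta(T/R)^\rho/\rho
\le R^{-\rho}/\rho\le C\tau^{-\rho}.
\]
This proves (F2). The $\chi^2$ distance is at most
\[
\bar h^{-2}\int(1-h)^2\,dP_0\le C\delta^2\int_{R>T}(\log(R/T))^2\,dP_0
\le C\delta^2/T .
\]
Finally, $P_{T,\delta}(R>x)=vT^\delta x^{-1-\delta}/((1+\delta)\bar h)$ for
$x\ge T$. Equating this to $p$ gives
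\[
\log(x_0/x_\delta)=\frac\delta{1+\delta}\log\frac v{pT}+O(\delta),
\]
and $\log(v/(pT))\asymp\log(1/p)$ by the conditions on $T$ and $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
For (i) it suffices to prove the bounds $cn^{-a}$ and
$c\min\{1,n^{-b}\log(1/p)\}$ separately. Below, $\theta$ and $\eta$ are small
positive constants, chosen in this order.

\emph{The shape term.} Put $h=n^{-a/s}$, $\eps=\eta n^{-a}$ and
$T=\theta n^{a/\rho}$. Choose $M\asymp h^{1-d}$ disjoint caps of radius $h$ on
the Euclidean unit sphere. Rescaling a fixed smooth bump gives functions
$\varphi_i$ with the following properties: $\varphi_i$ is supported in the
$i$th cap, it is odd under a reflection that preserves this cap,
$|\varphi_i|\le1$, $\int|\varphi_i|\ge ch^{d-1}$, and its derivatives of order
$j$ are $O(h^{-j})$. For $\omega\in\{-1,1\}^M$ put
\[
\varphi_\omega(z)=\sum_i\omega_i\varphi_i(z/R),\qquad
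f_\omega=f_0\cdot\bigl(1+\eps\min\{1,(R/T-1)_+\}\,\varphi_\omega\bigr).
\]
These are densities satisfying (a) and (c) with $\alpha=1$. Take $\gamma_j=1$
and $q_0=v_0R^{-d-1}(1+\eps\varphi_\omega)$. Then (F1) holds because
$\eps h^{-s}\le1$. Condition (F2) holds because $f_\omega\ge f_0/2$, while for
$R\ge1$ we have $|f_\omega/q_0-1|\le2\eps1\{R\le2T\}$, and
$\eps(2T)^\rho\le1$.

Changing $\omega_i$ amounts to reflecting the cone over the $i$th cap. So the
law of $f_\omega(X)$ under $f_\omega$, and with it $\beta(p)$, does not depend
on $\omega$. Write $\beta(p)=v_0x_*^{-d-1}$. Since
$f_0/2\le f_\omega\le2f_0$, we have $x_*\asymp1/p\ge n^{a/\rho}$. For small
$\theta$ the risk region is therefore
\[
Q_\omega=\{R\ge x_*(1+\eps\varphi_\omega)^{1/(d+1)}\}.
\]
Within the $i$th cone this set has two versions, one for each value of
$\omega_i$. They differ on a set $D_i$ with $P_0(D_i)\ge cp\eps h^{d-1}$. Let
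$\wt\omega_i$ indicate the version that is closer to $\wt Q_n$ in
$P_0$-measure on $D_i$, and let $H$ be the Hamming distance between
$\wt\omega$ and $\omega$. Each wrong sign contributes at least $P_0(D_i)/2$ to
$P_0(\wt Q_n\sd Q_\omega)$. Hence $\Delta_p(\wt Q_n)\ge c\eps H/M$ under
$f_\omega$.

For neighboring $\omega$, the Kullback--Leibler distance between the laws of
the samples is at most $Cn\eps^2h^{d-1}/T=C\eta^2/\theta$, by the definition
of $a$. For small $\eta$, Assouad's lemma gives an $\omega$ with
$\mathbb EH\ge M/4$. As $H\le M$, we get $\PP(H\ge M/8)\ge1/8$. This proves
the bound $cn^{-a}$.

\emph{The extrapolation term.} We may assume $p\le1/n$, since otherwise
$n^{-b}\log(1/p)=o(n^{-a})$. Apply Lemma \ref{l4} with $T=n^{1/(2\rho+1)}$ and
$\delta=\eta n^{-b}$. Then $n\delta^2/T=\eta^2$, so for small $\eta$ the laws
of the samples from $f_0$ and $f_{T,\delta}$ are within total variation $1/2$.
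We have $f_0\ge f_{T,\delta}/2$. So the relative errors of any set under these
two densities add up to at least
\[
\frac{P_{T,\delta}(x_\delta\le R<x_0)}{2p}
=\frac{1-(x_\delta/x_0)^{1+\delta}}2\ge c\min\{1,n^{-b}\log(1/p)\}.
\]
Under one of the two densities, the error is therefore at least half this
bound with probability at least $1/4$. This proves (i).

\emph{Adaptation.} As in Carpentier and Kim (2015), we use many values of
$\rho$ at once. Take $M=\lfloor(\log n)^{1/2}\rfloor$ equally spaced points
$\rho_1=\varrho_1<\dots<\varrho_M=\rho_2$. Apply Lemma \ref{l4} with
$\rho=\varrho_i$ and
\[
T=(n/\log\log n)^{1/(2\varrho_i+1)},\qquad
\delta=\eta_i:=\eta\,\delta_n(\varrho_i).
\]
Denote the resulting density by $f^{(i)}$ and its risk region by
$Q^{(i)}=\{R\ge y_i\}$. The law of a sample from $f^{(i)}$ is within
Kullback--Leibler distance $C\eta^2\log\log n\le\frac14\log M$ of $P_0^n$.

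Consider the pseudometric $D(B,B')=P_0((B\sd B')\cap\{R\le x_0\})/p$. We have
$\eta_i/\eta_{i+1}\ge\exp(c(\log n)^{1/2})$. So Lemma \ref{l4} gives, for
$i\ne j$,
\[
D(Q^{(i)},Q^{(j)})=\Bigl|\frac{x_0}{y_i}-\frac{x_0}{y_j}\Bigr|
\ge\Bigl|\log\frac{x_0}{y_i}-\log\frac{x_0}{y_j}\Bigr|
\ge c(\eta_i+\eta_j)\log(1/p).
\]
For a small constant $c'$, the events
$A_i=\{D(\wt Q_n,Q^{(i)})<c'\eta_i\log(1/p)\}$ are thus disjoint. By Fano's
inequality, for large $n$ some $A_i$ has probability at most $1/2$ under
$f^{(i)}$. Since $\eta_i\log(1/p)\le1$, we have
$f^{(i)}\ge x_0^{-\eta_i}f_0\ge f_0/e$ on $\{R\le x_0\}$. Hence
$\Delta_p(\wt Q_n)\ge D(\wt Q_n,Q^{(i)})/e$ under $f^{(i)}$, and (ii) follows.
\end{proof}

\end{document}
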